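\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\partial}
\newcommand{\Ex}{\mathcal E}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Sharp density bounds for highly connected graphs\\ with no $K_7^=$, $K_8^=$ or $K_8^-$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $K_t^-$ for $K_t$ minus an edge and $K_t^=$ for $K_t$ minus two independent edges. We prove that every 6-connected graph on $n\ge8$ vertices with at least $5n-14$ edges has a $K_8^=$ minor. One more edge forces a $K_8^-$ minor, with exactly three exceptions. Both bounds are sharp. The case of a universal vertex is the theorem of Chang, Deng, Tang and Yang for $K_7^=$, and that of Erginsoy and of Kawarabayashi and Simon for $K_7^-$. We also lower the threshold for $K_7^=$ from $4n-9$ to the optimal $4n-10$ for 5-connected graphs that are not apex. As an application, graphs with no $K_8^-$ minor are 8-colourable.

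\medskip
\noindent\textbf{Keywords}\quad Graph minor, extremal function, connectivity, rooted minor, colouring.

\smallskip
\noindent\textbf{MSC 2020}\quad 05C35, 05C83, 05C40, 05C15.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and have no loops or parallel edges. We write $|G|$ and $e(G)$ for the numbers of vertices and edges, $\vee$ for join and $\sqcup$ for disjoint union. For $4\le t\le8$, Mader's theorem~\cite{Mad68} gives a $K_{t-1}$ minor in every graph on $n\ge t-1$ vertices with more than
\[
M_t(n)=(t-3)n-\binom{t-2}{2}
\]
edges. The larger targets $K_t^=$ and $K_t^-$ need many more edges in general. The $(t-3)$-connected graph $K_{t-3}\vee kK_2$ has $M_t(n)+k$ edges and no $K_t^=$ minor, because any three vertices of $K_t^=$ induce a connected graph. We study the thresholds for $(t-2)$-connected graphs.

For $t=7$ these were found recently. Dvo\v r\'ak, Norin and Rahman~\cite{DNR26} showed that $4n-7$ edges force $K_7^=$ in a 5-connected graph. Chang, Deng, Tang and Yang~\cite{CDTY26} reached the sharp value $4n-9$ for $n\ge7$. Erginsoy~\cite{Erg26} and, independently, Kawarabayashi and Simon~\cite{KS26} then proved that $4n-8$ edges force $K_7^-$ in every 5-connected graph except $K_{2,2,2,2}$.

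For $t=8$ the earlier results are weaker. A theorem of Jakobsen~\cite{Jak72} implies that a 6-connected graph with $n\ge8$ vertices and $5n-14$ edges contracts to $K_8$ minus two edges, but these two edges may share an end. Song~\cite{Son05} determined the extremal function for $K_8^-$ in general graphs, which is $11n/2+O(1)$. We determine both thresholds for 6-connected graphs.

\begin{theorem}\label{thm:eq}
Every 6-connected graph with $n\ge8$ vertices and at least $5n-14$ edges has a $K_8^=$ minor.
\end{theorem}

Let $E_1,E_2,E_3$ be the complements of $4K_2\sqcup K_1$, $2K_2\sqcup2C_3$ and $2K_2\sqcup C_6$, respectively. Thus $E_1=K_{1,2,2,2,2}$ and $E_2=K_{2,2,3,3}$.

\begin{theorem}\label{thm:minus}
Every 6-connected graph with $n$ vertices and at least $5n-13$ edges has a $K_8^-$ minor or is one of $E_1,E_2,E_3$.
\end{theorem}

Applied to $K_1\vee G$, these two theorems give the sharp results for $t=7$ just quoted. Our third theorem strengthens the result of~\cite{CDTY26} in its original setting. A graph is \emph{apex} if deleting some vertex makes it planar.

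\begin{theorem}\label{thm:apex}
A 5-connected graph with $n\ge7$ vertices and at least $4n-10$ edges has no $K_7^=$ minor if and only if it is $K_1\vee T$ for a 4-connected planar triangulation $T$.
\end{theorem}

Rolek and Song~\cite{RS17} proved that graphs with no $K_8^-$ minor are 9-colourable. Theorem~\ref{thm:minus} saves one colour. This also extends the 8-colourability of $K_7$-minor-free graphs~\cite{AG18}.

\begin{corollary}\label{cor:colour}
Every graph with no $K_8^-$ minor is 8-colourable.
\end{corollary}

The three density bounds are sharp. If $T$ is a 4-connected planar triangulation, then $K_2\vee T$ is 6-connected, has $5n-15$ edges and has no $K_7$ minor. Since $K_t^=$ contracts to $K_{t-1}$, it has no $K_8^=$ minor. The same reasoning gives the ``if'' part of Theorem~\ref{thm:apex}. The 6-connected graph $K_4\vee C_{n-4}$ has $5n-14$ edges and no $K_8^-$ minor, since a cycle has no $K_4^-$ minor.

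The graphs $E_i$ are genuine exceptions. One contraction or deletion in $E_1$ leaves at least two nonedges. A $K_8^-$ model in $E_2$ or $E_3$ would have six singleton branch sets spanning at most one nonedge. There are no such six vertices in $E_2$. In $E_3$ they must be three vertices of $2K_2$ and three alternate vertices of $C_6$. Another branch set then consists of at most two of the remaining vertices of $C_6$, and it misses one of the singletons.

For Theorem~\ref{thm:apex}, let $\Theta$ be a cycle of length at least five with a chord between two vertices at distance two. Let $X$ be $3K_1$ or $C_4$, and put $t=|X|+4$. The graph $X\vee\Theta$ is $(t-2)$-connected. It has a $K_{t-1}$ minor, since two vertices outside the triangle of $\Theta$ suffice to complete $X$. In a $K_t^=$ model, exactly four branch sets would lie in the outerplanar graph $\Theta$, forming $K_4^-$ or $C_4$. In the first case they use all of $\Theta$, and $X$ keeps at least two nonedges. In the second they leave at most one vertex of $\Theta$, which cannot complete $X$. So no such model exists.

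Hence $3K_1\vee\Theta$ is a 5-connected non-apex graph with $4n-11$ edges and no $K_7^=$ minor, for every $n\ge8$. The graph $C_4\vee\Theta$ has $5n-15$ edges, so the graphs $K_2\vee T$ are not the only extremal graphs for Theorem~\ref{thm:eq}. We do not classify the extremal graphs for $t=8$.

Theorem~\ref{thm:eq} also completes the range of $t$. Adding universal vertices shows that, for $4\le t\le8$, every $(t-2)$-connected graph on $n\ge t$ vertices with more than $M_t(n)$ edges has a $K_t^=$ minor. For each $t\ge9$ this fails for $K_{t-9}\vee K_{2,2,2,2,2}$, which has $n=t+1$ vertices, $M_t(n)+1$ edges and five independent nonedges.

The main new tool is Lemma~\ref{lem:anchor}. It bounds the density of a graph in terms of the degree of one vertex, provided that the vertex lies in every small cut. Contracting any connected set in a highly connected graph produces such a vertex. This lets us work with 6-connected counterexamples, without a theorem on six roots or an analogue of the bilight reductions of~\cite{DNR26,CDTY26}. Section~\ref{sec:minimal} uses the lemma to locate a vertex with a dense neighbourhood, and Section~\ref{sec:proofs} finishes the proofs.

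Several other ideas are borrowed. The density of a fragment comes from~\cite{Dvo26,DNR26}. The use of a smallest side of a cut goes back to Mader~\cite{Mad71}, and Erginsoy~\cite{Erg26} also applies it to edges in few triangles. Our treatment of dense neighbourhoods follows J{\o}rgensen~\cite{Jor94}, Song~\cite{Son05}, Song and Thomas~\cite{ST06}, and Norin and Totschnig~\cite{NT25}. The analogue of Theorem~\ref{thm:apex} for the smaller target $K_6$ is due to J{\o}rgensen~\cite{Jor88}.

\section{Preliminaries}\label{sec:prelim}
For $Y\subseteq V(G)$, the \emph{boundary} $\dd Y$ is the set of neighbours of $Y$ outside $Y$. We put $N[Y]=Y\cup\dd Y$ and call $V(G)\setminus N[Y]$ the \emph{exterior} of $Y$. We write $F(Y)$ for the complement of $G[Y]$, and $\tau(uv)$ for the number of triangles containing an edge $uv$. A \emph{$k$-cut} is a set $S$ of $k$ vertices with $G-S$ disconnected. A \emph{side} of $S$ is a union of some, but not all, components of $G-S$.

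Define the \emph{density} of $Y$ and the \emph{excess} of $G$ by
\[
\rho_d(Y)=e(G)-e(G-Y)-d|Y|,\qquad g_d(G)=e(G)-d|G|+\binom{d+1}2.
\]
We omit $d$ when it is fixed, and write $\rho^J$ for density in another graph $J$. Note that $g(K_j)=(d-j)(d-j+1)/2\ge0$. Counting edges gives
\begin{gather}
g(G)=g(G-Y)+\rho(Y),\qquad g(G/uv)=g(G)+d-1-\tau(uv),\label{eq:basic}\\
\sum_{z\in Y}(\deg z-2d)=2\rho(Y)-e(Y,\dd Y).\label{eq:degrees}
\end{gather}
If $Y,Y'$ are complementary sides of a cut $S$ of size $d$ or $d+1$, then
\begin{equation}\label{eq:cut}
g(G)=\rho(Y)+\rho(Y')-e(F(S)).
\end{equation}

A graph is \emph{$4$-bilight} if it has no two disjoint nonadjacent sets that each have at most four neighbours and positive $\rho_4$. We use the following results for $t=7$.

\begin{theorem}\label{thm:seven}
Let $G$ be a graph with at least seven vertices.
\begin{enumerate}
\item If $G$ is 5-connected and $g_4(G)\ge1$, then $G$ has a $K_7^=$ minor~\cite[Theorem~1.1]{CDTY26}.
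\item If $G$ is $4$-bilight and $g_4(G)\ge1$, then $G$ has a $K_7^=$ minor or a $K_6$ subgraph~\cite[Theorem~1.2]{CDTY26}.
\item If $G$ is 5-connected and $g_4(G)\ge2$, then $G$ has a $K_7^-$ minor or is $K_{2,2,2,2}$~\cite{Erg26,KS26}.
\end{enumerate}
\end{theorem}

Let $S=\dd Y$, and call the vertices of $S$ \emph{roots}. Consider disjoint connected \emph{root sets} in $G[Y\cup S]$, one containing each root. We say that $Y$ \emph{supplies} a set $M$ of pairs of roots if the root sets can be chosen so that each pair in $M$ has adjacent root sets. Then $(G-Y)+M$ is a minor of $G$. For example, a connected set supplies all pairs containing any one root.

Following~\cite{Erg26}, we call further connected subsets of $Y$ \emph{helpers} if they are disjoint from the root sets and from each other. A helper is \emph{full} if it is adjacent to every root set. The set $Y$ is \emph{internally $k$-connected} if each of its nonempty subsets has at least $k$ neighbours. This holds for every side of a $k$-cut in a $k$-connected graph.

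\begin{theorem}\label{thm:rooted}
Let $Y$ be internally $k$-connected, with $|\dd Y|=k$.
\begin{enumerate}
\item If $k\ge3$ and $\rho_k(Y)\ge1$, then $Y$ has two full helpers~\cite{Wol08}.
\item If $k=5$ and $\rho_4(Y)=r\ge1$, then $Y$ supplies every set of at most $f(r)$ pairs, except possibly $K_3\sqcup K_2$ when $r=3$~\cite[Theorem~4]{Dvo26}. Here
\[
\begin{array}{c|ccccccc}
r&1&2&3&4&5&6&\ge7\\ \hline
f(r)&1&3&4&6&8&9&10
\end{array}.
\]
\item If $k=5$ and $\rho_4(Y)\ge2$, then $Y$ has two helpers such that at most one of the eleven adjacencies involving a helper is missing~\cite[Theorem~3.3]{CDTY26}.
\item If $k=5$, $\rho_4(Y)=1$ and no vertex of $Y$ is adjacent to all roots, then $Y$ has two helpers such that the missing adjacencies involving a helper form a matching~\cite[Theorem~2.9]{DNR26}.
\end{enumerate}
\end{theorem}
Part (1) is Wollan's theorem that a $k$-connected graph with $n$ vertices and more than $kn-\binom{k+1}2$ edges has a $K_{2,k}$ minor rooted at any $k$ vertices. It is applied to $G[N[Y]]$ with $\dd Y$ completed to a clique. The model uses no edge between two roots.

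The next proof is the normalization of~\cite[Lemma~3.2]{CDTY26}, with five roots.

\begin{lemma}\label{lem:partition}
Let $P$ be an inclusionwise minimal side of a 5-cut in a 5-connected graph, with $\rho_5(P)\ge1$. Then $P$ has a partition into two adjacent connected sets, each adjacent to every vertex of $\dd P$.
\end{lemma}
\begin{proof}
Choose full helpers $A,B$ with $A\cup B$ maximal, and then choose minimal root sets. By maximality, every neighbour of $A\cup B$ lies in a root set. In a root set $Z$, take a shortest path $Z_0$ from the root to a vertex $z$ adjacent to $A\cup B$, say to $A$. If $z$ were not adjacent to $B$, a component of $Z-Z_0$ adjacent to $B$ could be moved to $B$. Hence $z$ is adjacent to both helpers, and $Z=Z_0$. So $A\cup B$ has exactly five neighbours, each adjacent to $A$ and $B$. The minimality of $P$ shows that $A\cup B=P$ and that $P$ is connected.
\end{proof}

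\begin{lemma}[Mader~\cite{Mad71}]\label{lem:atom}
Let $Q$ be a smallest side of a 6-cut in a 6-connected graph, and put $S=\dd Q$. If a 6-cut $S'$ meets $Q$, then $2|Q|\le|S\setminus S'|$.
\end{lemma}
\begin{proof}
Let $R$ be the exterior of $Q$, and let $A,B$ be complementary sides of $S'$. Suppose that $Q\cap A\ne\varnothing$. Its boundary lies in $C=(S\setminus B)\cup(Q\cap S')$, so $|C|\ge7$ by the choice of $Q$. Thus $|Q\cap S'|>|S\cap B|$. The set $R\cap B$ has at most $12-|C|\le5$ neighbours, so it is empty. Then $|B|=|Q\cap B|+|S\cap B|<|Q|$, a contradiction. By symmetry, $Q\subseteq S'$.

If $R\cap A=\varnothing$, then $|S\cap A|=|A|\ge|Q|$. Otherwise $R\cap A$ has at least six neighbours, all in $(S\cap A)\cup(S'\setminus Q)$, and again $|S\cap A|\ge|Q|$. The same holds for $B$.
\end{proof}

We also need the following lemma of Song~\cite{Son05}, restated in~\cite[Lemma~3.3]{RS17}.

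\begin{lemma}\label{lem:song}
Let $L$ have eight or nine vertices and minimum degree at least five. Then $L-x$ has a $K_6^-$ minor for some vertex $x$, or the complement of $L$ is one of
\[
C_8,\quad 2C_4,\quad K_2\sqcup2C_3,\quad K_2\sqcup C_6,\quad C_3\sqcup C_5.
\]
In the first two exceptional cases $L$ has a $K_6$ minor.
\end{lemma}

\section{Anchored graphs}\label{sec:anchor}
Fix $d\in\{4,5\}$. A graph $J$ is \emph{anchored} at a vertex $w$ if every nonempty set disjoint from $N[w]$ has at least $d+1$ neighbours. Adding edges between neighbours of $w$ preserves this property. If $G$ is $(d+1)$-connected and $W$ is connected, then $G/W$ is anchored at the new vertex, and
\begin{equation}\label{eq:quotient}
g(G/W)=g(G)-\rho(W)+|\dd W|-d.
\end{equation}

\begin{lemma}\label{lem:anchor}
Let $\frac12\le\lambda<1$, and let $\mathcal G$ be a minor-closed class of graphs. Suppose that every $(d+1)$-connected $G\in\mathcal G$ with $|G|\ge d+3$ satisfies
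\begin{equation}\label{eq:hyp}
g(G)\le\lambda(\delta(G)-d+1).
\end{equation}
If $J\in\mathcal G$ is anchored at $w$ and $|J|\ge d$, then
\begin{equation}\label{eq:anchor}
g(J)\le\lambda(\deg w-d+1).
\end{equation}
If \eqref{eq:hyp} is always strict, then \eqref{eq:anchor} is strict unless $w$ is universal.
\end{lemma}
\begin{proof}
Put $\phi(J)=g(J)-\lambda(\deg_Jw-d+1)$ and use induction on $|J|$. If $|J|\le d+2$, then $w$ is universal and $g(J)\le g(K_{|J|})\le(|J|-d)/2$, as required. If $|J|\ge d+3$ and $J$ is $(d+1)$-connected, apply~\eqref{eq:hyp}.

Otherwise a minimum cut has at most $d$ vertices. Since $J$ is anchored, the cut contains $w$. Write it as $T\cup\{w\}$, where $|T|\le d-1\le4$. Every component of $J-T-w$ has boundary $T\cup\{w\}$ and is internally $(|T|+1)$-connected. Put $a=|T\setminus N(w)|$.

\step{Case 1. Some component $Y$ has $\rho(Y)\le0$.}
We may assume that $|J-Y|\ge d$. Indeed, if $|J-Y|<d$, then $|Y|\ge4$, and any other component $Y'$ has all its degrees below $d$. Then $\rho(Y')\le0$ and $|J-Y'|\ge5$, so we use $Y'$.

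Contract $Y$ onto $w$, obtaining $J'$. A set disjoint from $N_{J'}[w]$ avoids $T$ and has the same boundary in $J$ and $J'$. So $J'$ is anchored at $w$, and
\[
\phi(J')=\phi(J)-\rho(Y)+(1-\lambda)a+\lambda|N(w)\cap Y|>\phi(J).
\]
By induction, $\phi(J)<0$.

\step{Case 2. Every component has positive density.}
Let $F(T)$ have $m$ edges and maximum degree $j$. Since $|T|\le4$, we have $m\le2j$. Let $M$ consist of the $a$ nonedges between $w$ and $T$, and the $j$ edges of $F(T)$ at a vertex $x$ of maximum degree. Every component supplies $M$. This is clear if $|T|\le1$. Otherwise take two full helpers by Theorem~\ref{thm:rooted}(1), and absorb them into the root sets of $w$ and $x$.

Fix a component $Y$. The graphs $J_1=J[N[Y]]+M$ and $J_2=(J-Y)+M$ are therefore smaller minors of $J$. As in Case 1, both are anchored at $w$. Each has more than $d$ vertices, since a set of positive density contains a vertex of degree greater than $d$. We have
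\begin{align*}
g(J_1)+g(J_2)&=g(J)+g(K_{|T|+1})+a+2j-m,\\
\deg_{J_1}w+\deg_{J_2}w&=\deg_Jw+|T|+a.
\end{align*}
As $|T|\le d-1$, it follows that
\[
\phi(J)\le\phi(J_1)+\phi(J_2)-(1-\lambda)a\le0.
\]
If $w$ is not universal in $J$, then $a>0$ or $w$ is not universal in some $J_i$. This gives the strict version.
\end{proof}

\section{Minimal counterexamples}\label{sec:minimal}
\subsection{Four neighbourhood types}
We say that a graph $L$ has type I, II, III or IV according to its complement $F$ in the table below. The table also defines the \emph{completing sets} of edges of $F$.
\begin{center}
\small
\begin{tabular}{lll}
\toprule
Type&$F$&Completing sets\\
\midrule
I&$3K_2\sqcup K_1$&any two edges\\
II&$K_2\sqcup2C_3$&two edges in different components\\
III&$K_2\sqcup C_6$&the $K_2$ and any other edge, or two opposite edges of $C_6$\\
IV&$C_3\sqcup C_5$&an edge of $C_3$ and a 2-edge path of $C_5$, or a 3-edge path of $C_5$\\
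\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item Adding a completing set to $L$ creates a $K_7^-$ minor.
\item Let $L$ have type I, II or III, and let $Z_1,Z_2\subseteq V(L)$ have at least six vertices each. There is a completing set $\{e_1,e_2\}$ with $e_1\subseteq Z_1$ and $e_2\subseteq Z_2$.
\item Adding any edge to $E_1$, $E_2$ or $E_3$ creates a $K_8^-$ minor.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Type I is immediate. Otherwise choose two vertices incident with no added edge. Take one on each cycle of $F$ for types II and IV, and two opposite vertices of $C_6$ for type III. Contracting the edge between them leaves one nonedge.

(2) For types I and II, each $Z_i$ contains edges from two components of $F$. For type III, each $Z_i$ contains an edge of $C_6$, so we are done if one of them contains the $K_2$. Otherwise each contains at least four edges of $C_6$, and there is an opposite pair.

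(3) Each $E_i$ is $2K_1\vee L$ with $L$ of type I, II or III. By symmetry, the new edge lies in $V(L)$. It belongs to a completing pair. Supply the other edge of the pair with one vertex of $2K_1$, keep the other vertex, and apply (1).
\end{proof}

\subsection{Vertices of degree six}
Until the end of Section~\ref{subsec:eight}, let $d=5$. We prove Theorems~\ref{thm:eq} and~\ref{thm:minus} together. Let $(H,\gamma,\Ex)$ be
\[
(K_8^=,\,1,\,\{K_7\})\qquad\text{or}\qquad(K_8^-,\,2,\,\{E_1,E_2,E_3\}).
\]
The claim is that every 6-connected $H$-minor-free graph of excess at least $\gamma$ belongs to $\Ex$. Fix a counterexample $G$ with the fewest vertices, and then the fewest edges, and put $n=|G|$.

On eight vertices, the complement of $G$ would be a matching with at most $3-\gamma$ edges. Hence $n\ge9$. By Theorem~\ref{thm:seven}(1) and (3), $G$ has no universal vertex. It has no $K_7$ subgraph, since contracting a component outside that subgraph would give $K_8^-$.

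\begin{lemma}\label{lem:dense}
\begin{enumerate}
\item If a minor $J$ of $G$ with $8\le|J|<n$ is anchored at a vertex of degree six, then $g(J)<\gamma$.
\item If $W$ is connected and $2\le|W|\le n-7$, then $\rho(W)\ge2$. If also $|\dd W|\ge8$ and $W$ has nonempty exterior, then $\rho(W)\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:anchor} to the minors of $G$ with fewer than $n$ vertices. If $\gamma=1$, then \eqref{eq:hyp} holds strictly with $\lambda=1/2$. If $\gamma=2$, it holds with $\lambda=2/3$, because each $E_i$ has excess two and minimum degree seven.

Let such a minor $J$, with $|J|\ge8$, be anchored at a vertex $w$ of degree $s$. Then $s\ge6$, and $s\ge7$ if $w$ is universal. For both values of $\gamma$, \eqref{eq:anchor} and integrality give $g(J)\le\gamma+s-7$. They give $g(J)\le\gamma+s-8$ if $s\ge8$ and $w$ is not universal. This proves (1), and (2) follows from~\eqref{eq:quotient}.
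\end{proof}

\begin{lemma}\label{lem:six}
$G$ has minimum degree at least seven.
\end{lemma}
\begin{proof}
Suppose that $y$ has degree six. Two adjacent vertices of degree six have density one. So by Lemma~\ref{lem:dense}(2), no neighbour of $y$ has degree six.

\step{Step 1. For some neighbour $x$ of $y$, the graph $J=G/xy$ has $g(J)\ge\gamma$ and is not 6-connected.}
The graph $F=F(N(y))$ has an edge. If $x$ is not isolated in $F$, then $g(G/xy)=g(G)+\deg_Fx-1\ge\gamma$. Suppose that all these contractions are 6-connected. Then they all lie in $\Ex$, so $\gamma=2$ and $F$ is a matching. No $E_i$ contains $K_6$, so $F$ has two edges $xx'$ and $zz'$.

Let $F_1,F_2$ be the complements of $G-y+xx'$ and $G-y+zz'$, so that $F_2=F_1+xx'-zz'$. If both are $4K_2\sqcup K_1$, then $x$ or $x'$ has degree two in $F_2$, which is absurd. Otherwise both consist of $2K_2$ and cycles. Then $x,x'$ lie in the two $K_2$ components of $F_1$, and $F_2$ has an isolated vertex or a $P_4$ component. This is again absurd.

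\step{Step 2. Every side of a 5-cut of $J$ has positive density in $J$.}
The graph $J$ is 5-connected. Each of its 5-cuts comes from a 6-cut $X\cup\{x,y\}$ of $G$. Let $P$ be a component left by this cut, and put $s=|N(y)\cap P|\ge1$. No side is a single vertex, as that would be a neighbour of $y$ of degree six. So Lemma~\ref{lem:dense}(2) applies to $P\cup\{y\}$, whose density is $\rho(P)+1-s$. Contracting $xy$ merges at most $s$ pairs of edges incident with $P$. Hence
\begin{equation}\label{eq:positive}
s+1\le\rho(P)\le\rho^J(P)+s.
\end{equation}

\step{Step 3. A minimal side.}
Take a 5-cut of $J$ with $m$ nonedges, and two complementary sides. By~\eqref{eq:cut}, one of them, $Y$, has $\rho^J(Y)\ge(m+1)/2$. As $|Y|\ge2$, we have $\rho^J_4(Y)\ge(m+5)/2$. By Theorem~\ref{thm:rooted}(2), $Y$ supplies all $m$ nonedges.

Let $P$ be a minimal side of a 5-cut of $J$ contained in the other side. Menger's theorem gives five disjoint paths from $\dd_JY$ to $\dd_JP$ that avoid $Y\cup P$. Thus $J$ has a minor $J_P$ consisting of $J[N_J[P]]$ with $\dd_JP$ completed to a clique. A cut of size at most five in $J_P$ would leave a component properly contained in $P$, contrary to minimality. So $J_P$ is 6-connected, and $g(J_P)=\rho^J(P)$. Since $E_2$ contains no $K_5$, the choice of $G$ leaves two possibilities. Either $\rho^J(P)=1$, or $\rho^J(P)=\gamma=2$ and $J_P\in\{E_1,E_3\}$.

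\step{Step 4. Replacing this side.}
Write $\dd_GP=X\cup\{x,y\}$ and $s=|N(y)\cap P|$. Suppose that, in $G$, the set $P$ supplies $j$ nonedges together with a full helper. The resulting minor is anchored at the contracted helper and has excess $g(G)-\rho(P)+1+j$. Lemma~\ref{lem:dense}(1) gives
\begin{equation}\label{eq:supply}
j\le\rho(P)-2-(g(G)-\gamma).
\end{equation}
Apply Lemma~\ref{lem:partition} to $P$ in $J$. Each part is adjacent in $G$ to $x$ or $y$, and both $x$ and $y$ have neighbours in $P$. So we can name the parts $A,B$ with $A$ adjacent to $y$ and $B$ adjacent to $x$. Contracting $A$ onto $y$ supplies all nonedges between $y$ and $X$ and makes $B$ a full helper.

There are at least $s$ such nonedges, because $y$ is adjacent to $x$, to $s$ vertices of $P$ and to a vertex of the exterior. By \eqref{eq:positive} and~\eqref{eq:supply}, there are exactly $s$, and
\[
J_P\in\{E_1,E_3\},\qquad \rho(P)=s+2,\qquad g(G)=2.
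\]
In particular, every neighbour of $y$ in $P$ is adjacent to $x$. So the edges between $P$ and $K=X\cup\{x\}$ are as in $J_P$. The exterior of $P$ has density at least two by~\eqref{eq:positive}. Hence~\eqref{eq:cut} shows that $K$ spans at least two nonedges of $G$.

Fix a neighbour $p_1\in P$ of $y$. If $J_P=E_3$, then $K$ contains three alternate vertices of the complementary $C_6$. Contract one of the other three, different from $p_1$, onto its opposite vertex. This turns $E_3$ into $E_1$. We may therefore assume that $K=\{h,k_1,\dots,k_4\}$, that $P=\{p_1,\dots,p_4\}$ is a clique, and that the only nonedges between them are the pairs $p_ik_i$.

Choose a nonedge in $K$ other than $hk_1$. By symmetry it contains $k_2$ and not $k_3$. Contract $p_1,p_4$ onto $y$ and $p_3$ onto $k_2$. This supplies $s+1$ nonedges with the full helper $\{p_2\}$, contrary to~\eqref{eq:supply}.
\end{proof}

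By Lemma~\ref{lem:six}, the conclusions of Lemma~\ref{lem:dense}(2) hold for single vertices too. Thus every connected set $D$ with nonempty exterior satisfies
\begin{equation}\label{eq:rho}
\rho(D)\ge2,\qquad\text{and}\qquad\rho(D)\ge3\ \text{ if }|\dd D|\ge8.
\end{equation}

\subsection{Edges in few triangles}
Call an edge $uv$ \emph{low} if $\tau(uv)\le4$. Contracting a low edge does not decrease the excess.

\begin{lemma}\label{lem:low}
We have $g(G)=\gamma$, and every low edge is contained in a 6-cut.
\end{lemma}
\begin{proof}
Every minimally 6-connected graph has a vertex of degree six~\cite{Hal69}. So $G-e$ is 6-connected for some edge $e$. If $g(G)>\gamma$, then $G-e\in\Ex$, contrary to $n\ge9$ or Lemma~\ref{lem:types}(3).

Suppose that a low edge $uv$ lies in no 6-cut. Then $G/uv$ is 6-connected and belongs to $\Ex$. Hence $\gamma=2$ and $\tau(uv)=4$. The new vertex $w$ has degree $\deg u+\deg v-6\ge8$, while each $E_i$ has maximum degree eight. So $w$ has eight neighbours, and each of $u,v$ is adjacent to exactly six of them.

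If $G/uv$ is $E_2$ or $E_3$, then $N(w)$ induces a graph of type II or III, and another vertex is adjacent to all of $N(w)$. By Lemma~\ref{lem:types}(2), $u$ and $v$ supply a completing set. This gives $K_8^-$.

If $G/uv=E_1$, the complement of $G$ arises from $4K_2$ by adding two vertices of degree two with disjoint neighbourhoods. As $G\ne E_2,E_3$, it appears in the following table. Paths are labelled consecutively, and $c_1,c_2$ lie on $C_3$.
\begin{center}
\begin{tabular}{ll}
\toprule
Complement of $G$&Edges of $G$ to contract\\
\midrule
$C_3\sqcup P_5\sqcup K_2$&$c_1p_2$ and $c_2p_4$\\
$2P_5$&$p_2p_2'$ and $p_4p_4'$\\
$P_8\sqcup K_2$&$p_2p_6$ and $p_4p_8$\\
\bottomrule
\end{tabular}
\end{center}
Each row leaves eight vertices and at most one nonedge, a contradiction.
\end{proof}

If $G$ is 7-connected, put $Q=V(G)$. Otherwise let $Q$ be a smallest side of a 6-cut, with boundary $S$ and exterior $R$.

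\begin{lemma}\label{lem:nolow}
No low edge has an end in $Q$.
\end{lemma}
\begin{proof}
Such an edge lies in a 6-cut $S'$, so $Q\ne V(G)$. Lemmas~\ref{lem:atom} and~\ref{lem:six} give $|Q|\in\{2,3\}$. Each vertex of $Q$ has at most $|Q|-2$ nonneighbours in $Q\cup S$. An edge inside $Q$ therefore lies in at least five triangles. So the low edge is $px$ with $p\in Q$ and $x\in S\cap S'$, and Lemma~\ref{lem:atom} gives $Q=\{p,q\}$. Then $G/px$ is anchored at $q$, which has degree six there. This contradicts Lemma~\ref{lem:dense}(1).
\end{proof}

Let $v\in Q$ have degree $k\le9$, and put $F_v=F(N(v))$. By Lemma~\ref{lem:nolow}, $F_v$ has maximum degree at most $k-6$. Summing over the components $D$ of the nonempty graph $G-N[v]$ gives
\begin{equation}\label{eq:components}
\sum_D\rho(D)=\gamma+e(F_v)-g(K_{k+1})\le
\begin{cases}\gamma&k=7,\\ \gamma+2&k=8,\\ \gamma+3&k=9.\end{cases}
\end{equation}
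Call a component $D$ \emph{covering} if $\dd D$ contains every nonisolated vertex of $F_v$.

\begin{lemma}\label{lem:covering}
Some vertex $v\in Q$ of degree at most nine has a covering component.
\end{lemma}
\begin{proof}
We first find a vertex of degree at most nine in $Q$. This is clear if $Q=V(G)$. Otherwise put $m=e(F(S))$. An edge from $x\in S$ to $Q$ lies in at least five triangles, so $x$ has more than $\deg_{F(S)}x$ neighbours in $Q$. Thus $e(Q,S)\ge2m+6$. By~\eqref{eq:cut} and~\eqref{eq:rho}, $\rho(Q)\le m$. Now apply~\eqref{eq:degrees}.

Call $v\in Q$ \emph{good} if $\deg v\le9$ and every nonisolated vertex of $F_v$ has a neighbour outside $N[v]$. A vertex $v$ of least degree in $Q$ is good. Indeed, a nonisolated vertex of $F_v$ with no such neighbour would have smaller degree than $v$. It would then lie in $S$ and have a neighbour in $R$.

Suppose that no good vertex has a covering component. By~\eqref{eq:rho} and~\eqref{eq:components}, $G-N[v]$ then has exactly two components for every good $v$. Both have density at most three, and neither boundary contains the other.

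One of the two components lies in $Q$. To see this, note that a component $D$ not contained in $Q$ contains a component of $G[R]$, so $S\subseteq N[D]$. If this held for both components, both would avoid $S$ and have boundary $S$.

Choose a good $v$ and a component $D\subseteq Q$ of $G-N[v]$ with $|D|$ minimum. Let $D_1$ be the other component. The choice of $Q$ gives $|\dd D|\ge7$. By~\eqref{eq:degrees}, a vertex $v'$ of least degree in $D$ has degree at most nine. It is good by the argument above, since every vertex of $\dd D$ is adjacent to $v\notin N[v']$.

Let $D'$ be the component of $G-N[v']$ that does not contain $v$. It avoids $N[v]$, so it lies in $D$ or $D_1$. The minimality of $D$ excludes the first possibility. As $D_1$ avoids $N[v']$, we get $D'=D_1$. But then $\dd D_1\subseteq N(v)\cap N(v')\subseteq\dd D$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
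\subsection{Proof of Theorems~\ref{thm:eq} and~\ref{thm:minus}}\label{subsec:eight}
Take $v$ and a covering component $D$ from Lemma~\ref{lem:covering}, and put $L=G[N(v)]$.

If $\deg v=7$, then \eqref{eq:rho} and~\eqref{eq:components} show that $\gamma=2$ and $L$ has type I. Suppose that $\deg v\in\{8,9\}$. Any vertex $x$ of $L$ is universal in $L$, or becomes so when $D$ is contracted onto it. Hence $L-x$ has no $K_6^-$ minor, and $L$ is one of the five exceptions in Lemma~\ref{lem:song}. Both $v$ and $D$ are then adjacent to all of $L$, so $L$ has no $K_6$ minor. Thus $L$ has type II, III or IV.

Each of these three graphs has a $K_6^-$ minor. Types II and III contract to type I, which contracts to $K_6^-$. In type IV, contract two vertices of $C_3$ onto two nonconsecutive vertices of $C_5$. Together with $v$ and $D$ this gives $K_8^=$. This proves Theorem~\ref{thm:eq}.

From now on $\gamma=2$. By~\eqref{eq:rho} and~\eqref{eq:components}, $D$ is the only component of $G-N[v]$. Its density is $2,3,3,4$ for types I, II, III, IV, respectively. We show that $D$ supplies a completing set. With $v$ and Lemma~\ref{lem:types}(1), this gives a $K_8^-$ minor. In type IV, label the 5-cycle of $F_v$ as $v_1\dots v_5$.

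\step{Case 1. $G$ has a 6-cut.}
After any vertex of $S$ is deleted, $R$ is internally 5-connected and has $\rho_4$ at least two, by~\eqref{eq:rho}. By Theorem~\ref{thm:rooted}(2), $R$ supplies any set of at most three pairs that together cover at most five vertices of $S$.

Call $Z\subseteq V(L)$ \emph{linked} if $G-R-v$ has $|Z|$ disjoint paths from $Z$ to $S$, each meeting $V(L)$ only in its first vertex. The linked sets are the independent sets of a matroid, namely a gammoid. By Menger's theorem its rank is six. If a basis contains a completing set, then $R$ and the six paths supply that set. For types I--III every basis contains one, by Lemma~\ref{lem:types}(2).

Let $L$ have type IV, and suppose that no basis contains a completing set. Then every basis consists of $C_3$ and three nonconsecutive vertices of $C_5$. We may take $Z=V(C_3)\cup\{v_1,v_2,v_4\}$ as a basis. The matroid has no loop, because $D$ is connected, contains $R$ and is adjacent to all of $L$. The only element of $Z$ that $v_3$ can replace is $v_2$, so $v_2$ and $v_3$ are parallel. Likewise $v_1$ and $v_5$ are parallel. Hence $V(C_3)\cup\{v_3,v_4,v_5\}$ is a basis, a contradiction.

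\step{Case 2. $G$ is 7-connected.}
Now $G$ has no low edge. Also $|D|\ge2$. Otherwise $G\in\Ex$ for types I--III, while $\rho(D)=4$ is impossible for type IV. For each $z\in D$, every component of $D-z$ has at least six neighbours in $L$.

Suppose that $L$ has type I, and that each of its three nonadjacent pairs has a common neighbour in $D$. We are done if two pairs have distinct common neighbours. Otherwise one vertex $z$ is adjacent to all three pairs, and Lemma~\ref{lem:types}(2) applies to $z$ and a component of $D-z$.

So in type I we may assume that some nonadjacent pair has no common neighbour in $D$. Deleting this pair removes at most $|D|$ edges incident with $D$. Afterwards $D$ is internally 5-connected, with five roots and $\rho_4(D)\ge2$. It supplies the other two pairs by Theorem~\ref{thm:rooted}(2).

For the other types, choose edges $a_1a_2$ and $b_1b_2$ of $F_v$. In types II and IV, take one on each cycle. In type III, take opposite edges of $C_6$, with $a_i$ opposite to $b_i$. The edge $a_ib_i$ of $G$ lies in only three triangles of $G[N[v]]$. So the set $U_i$ of common neighbours of $a_i,b_i$ in $D$ has at least two vertices.

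Suppose that $G[D]$ has two disjoint $U_1$--$U_2$ paths. Extend them to a partition of $D$ into two connected sets. Both are adjacent to $a_1,a_2,b_1,b_2$, which settles types II and III. In type IV, one part is also adjacent to the next vertex of $C_5$. It supplies a 2-edge path of $C_5$, and the other part supplies an edge of $C_3$.

Otherwise $G[D]$ has a cutvertex, by Menger's theorem. So $D$ has a partition into two connected sets whose neighbourhoods $Z_1,Z_2$ in $L$ have at least six vertices each. Lemma~\ref{lem:types}(2) settles types II and III.

In type IV, each edge $v_iv_{i+2}$ lies in only four triangles of $G[N[v]]$. Its ends therefore have a common neighbour in $D$, so it lies within $Z_1$ or $Z_2$. We may assume that $Z_1$ contains three of these five edges, and hence four vertices of $C_5$. We are done if $Z_2$ contains an edge of $C_3$. If it does not, then $Z_2$ contains $C_5$, and $Z_1$ contains an edge of $C_3$ because $Z_1\cup Z_2=V(L)$. Either way the two parts supply a completing set. This proves Theorem~\ref{thm:minus}.\qed

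\subsection{Proof of Theorem~\ref{thm:apex}}
Now let $d=4$. Call $K_1\vee T$ a \emph{cone} if $T$ is a 4-connected planar triangulation. By Euler's formula, every 5-connected apex graph of excess zero is a cone. Let $G$ be a counterexample with the fewest vertices, and put $n=|G|$. By Theorem~\ref{thm:seven}(1), $g(G)=0$. Also $G$ has no $K_6$ subgraph, since a component outside it would give $K_7^-$.

If $n=7$, then $G$ is the cone $K_{1,2,2,2}$. If $n=8$, its complement has six edges, maximum degree at most two and no $C_4$. The complement $C_5\sqcup K_2\sqcup K_1$ gives a cone. Apart from isolated vertices, the other possibilities are
\[
C_6,\quad 2C_3,\quad C_3\sqcup P_4,\quad C_3\sqcup P_3\sqcup P_2,\quad P_7,\quad P_6\sqcup P_2,\quad P_5\sqcup P_3,\quad 2P_4.
\]
Each has two vertices of degree two, at distance at least three, whose deletion leaves two independent edges. Contracting the edge of $G$ between them gives $K_7^=$. Hence $n\ge9$.

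By Theorem~\ref{thm:seven}(1), the strict version of Lemma~\ref{lem:anchor} applies to $K_7^=$-minor-free graphs with $\lambda=1/2$. With~\eqref{eq:quotient}, this gives two facts.
\begin{enumerate}
\item[(a)] If $W$ is connected and has nonempty exterior, then $2\rho(W)\ge|\dd W|-4$. In particular, $\rho(W)\ge1$.
\item[(b)] If a side $Y$ of a 5-cut supplies $j$ nonedges together with a full helper, then $j<\rho(Y)$.
\end{enumerate}
Call a side of a 5-cut \emph{large} if both it and its exterior have at least two vertices.

\begin{lemma}\label{lem:balanced}
Let $Y_1,Y_2$ be complementary large sides of a 5-cut $S$, with densities $r_1\le r_2$, and put $F=F(S)$. Then neither side supplies $F$. Moreover, either $(r_1,r_2)=(1,3)$ and $F=K_3\sqcup K_2$, or $r_1=r_2\in\{3,4,5\}$.
\end{lemma}
\begin{proof}
We have $r_1\ge1$ and $e(F)=r_1+r_2$. Each side $Y_i$ has two helpers whose missing adjacencies form a matching. This follows from Theorem~\ref{thm:rooted}(3) and (4), unless some $z\in Y_i$ is adjacent to all of $S$. In that case take $z$ and a component of $Y_i-z$. So if either side supplied $F$, we would obtain $K_7^=$. In particular, no vertex meets all edges of $F$.

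Suppose that $r_1=r_2=1$. Then $G[S]$ is a wheel, with hub $h$ say. Let $G_i$ be the minor obtained from $G[Y_i\cup S]$ by adding a vertex $y$ adjacent to all of $S$. It has excess zero. If a set $Z$ of at most four vertices disconnects $G_i$, every component meets $S\cup\{y\}$. So $Z$ consists of $y$ and three roots, and it separates the other two roots. A component of $G[Y_i]$ is adjacent to both of them, so this is impossible.

Thus each $G_i$ is 5-connected, and hence a cone. Its universal vertex must be $h$. So $G[Y_i\cup S]-h$ has a plane drawing in which the 4-cycle $G[S]-h$ bounds a face. Gluing the two drawings shows that $G$ is apex, a contradiction.

If $r_1=1<r_2$, then $e(F)\le f(r_2)$. Theorem~\ref{thm:rooted}(2) forces $r_2=3$ and $F=K_3\sqcup K_2$.

Finally, suppose that $r_1\ge2$, and that $r_1<r_2$ or $r_2=2$. Then $e(F)-1\le f(r_2)$, and we argue as in~\cite[Section~3.3]{CDTY26}. Take two helpers in $Y_1$ with at most one missing adjacency. Choose an edge $e$ of $F$ that avoids the root involved in it, if there is one. If $F-e=K_3\sqcup K_2$, replace $e$ by an edge of $F-e$ avoiding that root. Now $F-e\ne K_3\sqcup K_2$, so $Y_2$ supplies $F-e$. This gives $K_7^=$.
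\end{proof}

\begin{lemma}\label{lem:nolarge}
$G$ has no large side.
\end{lemma}
\begin{proof}
Otherwise choose a minimal large side $Y$ of density at least three. Put $S=\dd Y$ and $F=F(S)$.

The exterior of $Y$ supplies $F-M$ for some 2-edge matching $M$ of $F$. If $F=K_3\sqcup K_2$, it supplies two edges of the triangle. Otherwise it has density $r\in\{3,4,5\}$ and $e(F)-2=2r-2=f(r)$. Then any $M$ works unless $F-M=K_3\sqcup K_2$. In that event, replace $M$ by two independent edges of $F-M$.

In the minor $J=G[Y\cup S]+(F-M)$, the set $S$ induces a wheel, and $g(J)=\rho(Y)-2\ge1$. By Theorem~\ref{thm:seven}(1), $J$ has a cut $Z$ of size at most four. Every component of $J-Z$ meets $S$. So there are two components, containing the ends of some pair $aa'\in M$, and $Z$ contains $X=S\setminus\{a,a'\}$. As $Y$ connects $a$ to $a'$, we have $Z=X\cup\{p\}$ with $p\in Y$.

Write $Y-p=Y_a\cup Y_{a'}$ according to the two components. If $Y_a$ is nonempty, it is a side of the 5-cut $Z\cup\{a\}$ of $G$. It is a single vertex or a large side. By Lemma~\ref{lem:balanced} and the choice of $Y$, its density is one. The same holds for $Y_{a'}$. Therefore
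\[
3\le\rho(Y)=\rho(Y_a)+\rho(Y_{a'})+|N(p)\cap S|-4\le3.
\]
So $\rho(Y)=3$, both sets are nonempty, and $p$ is adjacent to all of $S$.

If $X$ spans three nonedges of $G$, then $Y_a$ and $Y_{a'}$ supply them, with $\{p\}$ as a full helper. This contradicts (b). Otherwise the nonedges in $X$ have a common end, and $Y_a$ supplies them. Also $p$ supplies the nonedges at $a$, and $Y_{a'}$ supplies those between $a'$ and $X$. Thus $Y$ supplies $F$, contrary to Lemma~\ref{lem:balanced}.
\end{proof}

\begin{lemma}\label{lem:three}
Every edge of $G$ lies in at least three triangles.
\end{lemma}
\begin{proof}
Suppose that $\tau(uv)\le2$, so that $g(G/uv)\ge1$. A set of positive density with at most four neighbours has at least two vertices. Hence $G/uv$ is $4$-bilight by Lemma~\ref{lem:nolarge}, and it has a $K_6$ subgraph by Theorem~\ref{thm:seven}(2). So $G-u-v$ has a 5-clique $C=\{c_1,\dots,c_5\}$ in which every vertex is adjacent to $u$ or $v$.

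A component of $G-C-u-v$ has at most four neighbours in that $K_6$, or we obtain $K_7^-$. Its boundary in $G$ therefore consists of $u$, $v$ and three vertices of $C$. By Lemma~\ref{lem:nolarge}, it is a single vertex. Since $n\ge9$ and $\tau(uv)\le2$, there are exactly two such vertices $z_1,z_2$, and $u,v$ have no common neighbour in $C$. As $\delta(G)\ge5$, we may assume that $u$ is adjacent to $c_1,c_2,c_3$ and $v$ to $c_4,c_5$.

Each $z_i$ has at least two neighbours in $\{c_1,c_2,c_3\}$, since otherwise $\{v,z_i\}$ is a large side. The set $\{u,z_1,z_2\}$ has at least five neighbours, so we may assume that $z_1$ is adjacent to $c_4$. Contracting $uz_1$ and $vz_2$ gives $K_7^=$.
\end{proof}

\begin{lemma}\label{lem:contractible}
Some edge $uv$ has $\tau(uv)=3$ and lies in no 5-cut.
\end{lemma}
\begin{proof}
Suppose that some vertex $v$ has degree five. Since $G$ has no $K_6$, some edge $uv$ has $\tau(uv)=3$. A 5-cut containing $v$ would cut off a single vertex $z$, of degree five and adjacent to $v$. By Lemma~\ref{lem:three}, $\{v,z\}$ would then be a large side. So $uv$ is as required.

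Otherwise $G$ is 6-connected, by Lemma~\ref{lem:nolarge}. Take a vertex $v$ of degree $k\in\{6,7\}$, and suppose that every edge at $v$ lies in at least four triangles. Then $F=F(N(v))$ has maximum degree at most $k-5$. The components of the nonempty graph $G-N[v]$ have total density $e(F)-g(K_{k+1})$. This is at most zero for $k=6$, and at most one for $k=7$. By (a), $k=7$, $F$ is 2-regular, and there is a single component, with at most six neighbours. A vertex of $N(v)$ outside its boundary has degree five, a contradiction.
\end{proof}

Take $uv$ from Lemma~\ref{lem:contractible}. The graph $G/uv$ is 5-connected and has excess zero. So it is a cone, with universal vertex $h$ and triangulation $T$. Let $w$ be the new vertex. Partition $N(w)$ into the set $B$ of the three common neighbours of $u$ and $v$, the set $U$ of other neighbours of $u$, and the set $U'$ of other neighbours of $v$. Both $U$ and $U'$ are nonempty, since $\delta(G)\ge5$.

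Every edge of $T$ lies in exactly three triangles of $G/uv$. An edge between $U$ and $U'$ loses one of them in $G$. By Lemma~\ref{lem:three}, no edge of $T$ joins $U$ to $U'$. If $w=h$, then $B$ is a 3-cut of $T$, which is impossible. So $w\in V(T)$, and its neighbours in $T$ induce a cycle $C$.

If $h\in U$, take $c\in U'$. The only possible common neighbours of $v$ and $c$ are the two neighbours of $c$ on $C$, contrary to Lemma~\ref{lem:three}. The case $h\in U'$ is symmetric. Hence $h\in B$, and $U,U'$ are the two arcs of $C-B$. Splitting $w$ into $u$ and $v$ can then be done in the plane. So $G-h$ is planar and $G$ is a cone. This contradiction proves Theorem~\ref{thm:apex}.\qed

\subsection{Proof of Corollary~\ref{cor:colour}}
We follow the scheme of Rolek and Song~\cite{RS17}. Let $G$ be a minor-minimal counterexample. By theorems of Mader and Dirac, $G$ is 7-connected, and each neighbourhood $N(v)$ has independence number at most $\deg v-7$; see~\cite[Theorem~1.8 and Lemma~1.6]{RS17}. Hence $\delta(G)\ge9$. Theorem~\ref{thm:minus} gives $e(G)\le5|G|-13$, so at least 26 vertices have degree nine.

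A 7-connected graph with two different $K_6$ subgraphs has a $K_8^-$ minor~\cite[Lemma~1.9]{RS17}. So some vertex $v$ of degree nine lies in no $K_6$. The graph $F=F(N(v))$ has no triangle and no independent 5-set. Its maximum degree is therefore at most four.

Let $z_1z_2$ be an edge of $F$. An 8-colouring of $G/\{v,z_1,z_2\}$ gives one of $G-v$ in which $z_1,z_2$ share a colour. Since $G$ is not 8-colourable, the other seven neighbours of $v$ receive the other seven colours, and any two of them lie in a common Kempe chain.

Kriesell and Mohr~\cite[Theorem~5]{KM19} proved the following. If a connected graph on differently coloured vertices has at most one cycle, and the ends of each edge lie in a common Kempe chain, then it is a rooted minor of the union of their colour classes. Thus $G-N[v]$ supplies every subgraph of $F-z_1-z_2$ with at most one cycle.

If $F$ has maximum degree at most three, Lemma~\ref{lem:song} gives a vertex $x$ such that $G[N(v)]-x$ has a $K_6^-$ minor. Choose $z_1z_2$ among the five or more vertices outside $N_F[x]$, and supply all nonedges at $x$. With $v$, this gives $K_8^-$.

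Otherwise some vertex $y$ has four neighbours in $F$, and they form a clique $W$ of $G$. Let $z_1,\dots,z_4$ be the remaining vertices. As $F$ has no independent 5-set, we may assume that $z_1z_2\in E(F)$. The connected set $\{z_1,y,z_2\}$ is adjacent to every other vertex of $N(v)$. If $z_3,z_4$ have at most three common $F$-neighbours in $W$, then $F[W\cup\{z_3,z_4\}]$ has at most one cycle after deleting at most one edge. Supplying the remaining edges gives $K_8^-$.

It remains that each of $y,z_3,z_4$ has $F$-neighbourhood $W$. For $i=1,2$, the vertex $z_i$ has an $F$-neighbour $w_i\in W$. Since $F$ has no triangle, $z_1w_2$ and $z_2w_1$ are disjoint edges of $G$. Contracting them gives two vertices adjacent to each other and to the rest of $N[v]$. The other five vertices induce $K_{2,3}$ in $F$, and we can supply all but one of its edges. This again gives $K_8^-$.\qed

\end{document}
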